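\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\card}{card}

\title{Sharp dissipative boundary conditions for nonlinear 1-D hyperbolic systems: a short proof via Rudin--Shapiro signs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coron and Nguyen proved that the classical boundary condition for the $C^1$ exponential stability of one-dimensional quasilinear hyperbolic systems is optimal. In particular, stability for the $H^2$-norm does not imply stability for the $C^m$-norm. We give a short and elementary proof of their theorem. We write down initial data for which the solution and its $m$-th derivative are known exactly at a family of boundary points, and we check the formula by induction. One system works for all $m\ge1$, and it lies exactly at the threshold of the classical condition.
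\end{abstract}

\section{Introduction}

This note deals with the stability of the equilibrium $u\equiv0$ of
\begin{equation}\label{system}
\left\{
\begin{array}{ll}
u_t+F(u)u_x=0 & \text{for } (t,x)\in[0,+\infty)\times[0,1],\\[3pt]
u(t,0)=G\big(u(t,1)\big) & \text{for } t\in[0,+\infty).
\end{array}
\right.
\end{equation}
The unknown $u$ takes values in $\R^n$. The maps $F:\R^n\to\mathcal M_{n,n}(\R)$ and $G:\R^n\to\R^n$ are smooth, $G(0)=0$, and $F(0)$ is diagonal with distinct positive entries. The known criteria involve the following quantities attached to $K:=G'(0)$:
\begin{align*}
\hat\rho_0(K)&:=\max\big\{\rho\big(\diag(e^{i\omega_1},\dots,e^{i\omega_n})K\big);\ \omega_1,\dots,\omega_n\in\R\big\},\\
\hat\rho_p(K)&:=\inf\big\{\|\Delta K\Delta^{-1}\|_p;\ \Delta \text{ diagonal with positive diagonal entries}\big\}.
\end{align*}
Here $\rho$ is the spectral radius and $\|\cdot\|_p$, $1\le p\le\infty$, is the $\ell^p$ operator norm.

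In the linear case, \eqref{system} amounts to a difference equation with constant delays. By a theorem of Silkowski \cite[Chapter 9, Theorem 6.1]{HVL}, the condition $\hat\rho_0(K)<1$ characterizes exponential stability that persists under small constant changes of the delays. For difference equations with time-dependent delays, Silkowski's condition is no longer sufficient; see \cite{AM} and the account in \cite{MM}.

In the nonlinear case, after the work of Slemrod \cite{Slemrod} and of Greenberg and Li \cite{GL} for $n=2$, Qin \cite{Qin}, Zhao \cite{Zhao} and Li \cite{Li} obtained exponential stability for the $C^1$-norm when $\hat\rho_\infty(K)<1$. A Lyapunov proof is given in \cite{CB}. For the $H^2$-norm, Coron, Bastin and d'Andr\'ea-Novel \cite{CBA} showed that the weaker condition $\hat\rho_2(K)<1$ is enough. The main result of Coron and Nguyen \cite{CN} is that this weaker condition is not enough for the $C^m$-norm, and that the constant $1$ in the condition $\hat\rho_\infty(K)<1$ cannot be increased. This is the result reproved here. (Their paper also contains an independent sufficient condition for the $W^{2,p}$-norm, which we do not discuss.)

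We use the same notion of stability as \cite{CN}. The compatibility conditions of order $m$ on an initial datum $u^0$ are obtained by differentiating the boundary condition $k$ times at $t=0$, for $0\le k\le m$, and eliminating the time derivatives by means of the equation. We only need to know that they hold when $u^0$ vanishes near $x=0$ and $x=1$.

\begin{definition}\label{def}
Let $m\ge1$ be an integer. We call $0$ exponentially stable for \eqref{system} with respect to the $C^m$-norm if there are $\eps_0,\nu,C>0$ with the following property. Every $u^0\in C^m([0,1];\R^n)$ which satisfies the compatibility conditions of order $m$ and $\|u^0\|_{C^m}\le\eps_0$ is the initial value of a unique solution $u\in C^m([0,+\infty)\times[0,1];\R^n)$ of \eqref{system}, and
\begin{equation}\label{decay}
\|u(t,\cdot)\|_{C^m}\le Ce^{-\nu t}\|u^0\|_{C^m}\quad\text{for all } t>0.
\end{equation}
\end{definition}

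\begin{theorem}\label{thm}
Let $n\ge2$. There are a map $F\in C^\infty(\R^n;\mathcal M_{n,n}(\R))$ with diagonal values, such that $F(0)$ has distinct positive eigenvalues, and a linear map $G(u)=Ku$ with
\begin{equation}\label{rhos}
\hat\rho_\infty(K)=1,\qquad \hat\rho_0(K)=\hat\rho_2(K)=1/\sqrt2,
\end{equation}
such that, for every $m\ge1$, the equilibrium $0$ is \textbf{not} exponentially stable for \eqref{system} with respect to the $C^m$-norm.
\end{theorem}

Theorem~\ref{thm} contains \cite[Theorem 2]{CN}, in which \eqref{rhos} is replaced by $\hat\rho_\infty(K)<1+\tau$ and $\hat\rho_0(K)=\hat\rho_2(K)<1$, for a given $\tau>0$.

The underlying mechanism is due to Coron and Nguyen. They take two transport equations, one of which has a transit time depending on the transported value, and couple them by a matrix with entries close to $\pm1/2$. The nonlinearity separates the branches of the tree of backward characteristics. One can then prescribe the $m$-th derivatives at the leaves independently, so that no cancellation occurs. In \cite{CN} this is carried out with rationally independent delays, algebraically independent matrix entries, a backward Cauchy problem, and estimates of the nonlinear errors.

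Three choices remove these ingredients. First, the unperturbed delays are $1$ and $2$, and the values of the solution on the tree follow one geometric progression. Second, the transit time is \emph{locally constant} near each term of this progression, so that derivatives of all orders are transported without error. Its excess over $2$ runs through distinct powers of $1/2$, so that the branches are separated by the uniqueness of binary expansions. Third, the signs of the derivatives are given by a closed formula. It is a variant of the binary-digit formula \cite{BC} for the coefficients of the Rudin--Shapiro polynomials \cite{Rudin}.

Section~\ref{sec-proof} contains the proof of Theorem~\ref{thm}, followed by two remarks. The proof uses none of the results quoted above.

\section{Proof of Theorem~\ref{thm}}\label{sec-proof}

We begin with a lemma on scalar equations and then construct the example.

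\subsection{A useful lemma}

\begin{lemma}\label{lem}
Let $m\ge1$ and $r\in C^\infty(\R;[1,3])$, and let $w\in C^m([0,+\infty)\times[0,1])$ satisfy $r(w)w_t+w_x=0$. Set $W:=(w,\partial_t^mw)$. If $r$ is equal to a constant $r_*$ in a neighborhood of the value $w(t_*,x_*)$, then
\[
W\big(t_*+r_*(1-x_*),1\big)=W(t_*,x_*)
\quad\text{and}\quad
\partial_x^mw(t_*,x_*)=(-r_*)^m\,\partial_t^mw(t_*,x_*).
\]
\end{lemma}

\begin{proof}
The function $w$ is constant along the characteristics $dt/dx=r(w)$, which are therefore straight lines. Following them up to $x=1$ gives
\begin{equation}\label{char}
w(t,x)=w\big(t+r(w(t,x))(1-x),1\big)\quad\text{for all }(t,x).
\end{equation}
By continuity of $w$, this reads $w(t,x)=w(t+r_*(1-x),1)$ near $(t_*,x_*)$. Both conclusions follow from this identity and its $m$-th derivatives in $t$ and in $x$.
\end{proof}

\subsection{Construction of the counterexample}

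\noindent\textbf{Step 1: the system.}
The polynomial $2X^3-X^2+X-1$ changes sign between $0$ and $1$. Let $\theta\in(0,1)$ be a root and set $c:=1+2\theta^2$. Then
\begin{equation}\label{theta}
\frac{c+1}2=c\,\theta,\qquad \frac{c-1}2=\theta^2.
\end{equation}
Take $\psi\in C^\infty(\R;[0,1])$ supported in $(\theta^{1/2},\theta^{-1/2})$ and equal to $1$ near $1$, and set
\[
f(y):=\sum_{j\ge2}2^{-j^2}\psi(\theta^{-j}y).
\]
This function is smooth on $\R$, because $\sum_j2^{-j^2}\theta^{-j\ell}<+\infty$ for every $\ell$. The terms have disjoint supports, so $f(0)=0$, $0\le f\le1$, and
\begin{equation}\label{plateau}
f\equiv2^{-j^2}\ \text{ in a neighborhood of }\theta^j,\quad\text{for every } j\ge2.
\end{equation}
For $n=2$ we choose
\begin{equation}\label{FK}
F(u):=\diag\Big(1,\frac1{2+f(u_2)}\Big),\qquad
K:=\frac12\begin{pmatrix}1&1\\1&-1\end{pmatrix}.
\end{equation}
For $n>2$, we append the diagonal entries $3,\dots,n$ to $F$, and we complete $K$ and the initial data below by zeros. This changes neither the numbers $\hat\rho_p(K)$ nor the system solved by $(u_1,u_2)$. We may therefore assume that $n=2$.

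Let us check \eqref{rhos}. If $\Delta=\diag(d_1,d_2)$, then
\[
\|\Delta K\Delta^{-1}\|_\infty=\tfrac12\big(1+\max\{d_1/d_2,\,d_2/d_1\}\big),
\]
so $\hat\rho_\infty(K)=1$. If $D$ is diagonal and unitary, then $\rho(DK)=\rho(D\Delta K\Delta^{-1})\le\|\Delta K\Delta^{-1}\|_2$. Since $\sqrt2K$ is orthogonal, we get
\[
1/\sqrt2=\rho(K)\le\hat\rho_0(K)\le\hat\rho_2(K)\le\|K\|_2=1/\sqrt2 .
\]

\medskip
\noindent\textbf{Step 2: the initial data.}
Fix integers $m\ge1$, $J\ge2$ and $N\ge2$, and set
\[
\eps:=\theta^J,\qquad \delta_k:=2^{-(J+k)^2}\quad(k\ge0).
\]
Then $\sum_k\delta_k<1/8$ and, by \eqref{plateau}, $f\equiv\delta_k$ near $\eps\theta^k$. To a finite set $S$ of nonnegative integers we attach the times and the sign
\[
T_k(S):=k+\frac12-\sum_{j\in S}\delta_j,\qquad
\chi(S):=(-1)^{\card\{j\in S;\ j+2\in S\}}.
\]
The $\delta_j$ are distinct powers of $1/2$. Hence
\begin{equation}\label{distinct}
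\text{for each $k$, the map } S\mapsto T_k(S)\in\big(k+\tfrac38,\,k+\tfrac12\big]\text{ is injective.}
\end{equation}
For $0\le k\le N$, let $\cS_k$ be the family of all subsets of $\{k+2,\dots,N\}$. In particular $\cS_{N-1}=\cS_N=\{\emptyset\}$. Define
\[
\xi(S):=1-T_0(S)\quad(S\in\cS_0),\qquad
\eta_k(S):=1-\frac{T_k(S)}{2+\delta_k}\quad(k\in\{0,1\},\ S\in\cS_k).
\]
Then $\xi(S)\in[\frac12,\frac58]$, $\eta_0(S)\in[\frac34,\frac78]$ and $\eta_1(S)\in[\frac14,\frac38]$. By \eqref{distinct}, the points $\xi(S)$ are pairwise distinct, and so are the points $\eta_k(S)$.

Choose, independently of $J$ and $N$, functions $g_1,g_2\in C_c^\infty((0,1))$ with
\[
g_1=c\ \text{ on }[\tfrac12,\tfrac58],\qquad
g_2=1\ \text{ on }[\tfrac34,\tfrac78],\qquad
g_2=\theta\ \text{ on }[\tfrac14,\tfrac38],
\]
and $\zeta\in C_c^\infty((-1,1))$ with $\zeta(x)=x^m/m!$ near $0$. Put $\zeta_h(x):=h^m\zeta(x/h)$ and
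\begin{align*}
u_1^0(x)&:=\eps g_1(x)+\eps(-1)^m\sum_{S\in\cS_0}\chi(S)\,\zeta_h\big(x-\xi(S)\big),\\
u_2^0(x)&:=\eps g_2(x)+\eps\sum_{k=0}^1(-2-\delta_k)^m\sum_{S\in\cS_k}\chi(S\cup\{k\})\,\zeta_h\big(x-\eta_k(S)\big).
\end{align*}
Here $h\in(0,1/8)$ is so small that, in each line, the translates of $\zeta_h$ have disjoint supports. Then $u^0\in C_c^\infty((0,1);\R^2)$. Since $\|\zeta_h\|_{C^m}\le\|\zeta\|_{C^m}$, we have
\begin{equation}\label{size}
\|u^0\|_{C^m}\le M\eps,\quad\text{with $M$ independent of $J$ and $N$.}
\end{equation}
Since $\zeta_h(0)=0$ and $\zeta_h^{(m)}(0)=1$, we also have
\begin{equation}\label{jets}
\begin{aligned}
u_1^0&=\eps c, & (u_1^0)^{(m)}&=(-1)^m\eps\chi(S) &&\text{at }\xi(S),\\
u_2^0&=\eps\theta^k,\quad & (u_2^0)^{(m)}&=(-2-\delta_k)^m\eps\chi(S\cup\{k\})\quad &&\text{at }\eta_k(S).
\end{aligned}
\end{equation}

\medskip
\noindent\textbf{Step 3: an exact formula.}
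Let $u\in C^m([0,+\infty)\times[0,1];\R^2)$ be any solution of \eqref{system} with $u(0,\cdot)=u^0$, and set $U_i:=(u_i,\partial_t^mu_i)$. We claim that, for $0\le k\le N$ and every $S\in\cS_k$,
\begin{align}
U_1\big(T_k(S),1\big)&=\eps\big(c\,\theta^k,\ \chi(S)\big),\tag{$A_k$}\\
U_2\big(T_k(S),1\big)&=\eps\big(\theta^k,\ \chi(S\cup\{k\})\big).\tag{$B_k$}
\end{align}
Lemma~\ref{lem} applies to $u_1$ with $r\equiv1$ at every point. It applies to $u_2$ with $r=2+f$ and $r_*=2+\delta_k$ at every point where $u_2=\eps\theta^k$. Moreover, the boundary condition and its $m$-th time derivative give
\begin{equation}\label{bc}
U_1(t,0)=\frac{U_1(t,1)+U_2(t,1)}2,\qquad U_2(t,0)=\frac{U_1(t,1)-U_2(t,1)}2 .
\end{equation}

The statements $(A_0)$, $(B_0)$ and $(B_1)$ follow from \eqref{jets} and Lemma~\ref{lem}, applied at the points $(0,\xi(S))$, $(0,\eta_0(S))$ and $(0,\eta_1(S))$. The claim then follows by induction from the next two implications.

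\smallskip
\emph{For $1\le k\le N$, $(A_{k-1})$ and $(B_{k-1})$ imply $(A_k)$.}
Let $S\in\cS_k\subset\cS_{k-1}$. All elements of $S$ are at least $k+2$, so $\chi(S\cup\{k-1\})=\chi(S)$. By \eqref{bc} and \eqref{theta},
\[
U_1\big(T_{k-1}(S),0\big)
=\eps\Big(\frac{c+1}2\,\theta^{k-1},\ \frac{\chi(S)+\chi(S\cup\{k-1\})}2\Big)
=\eps\big(c\,\theta^k,\chi(S)\big).
\]
By Lemma~\ref{lem}, $U_1$ takes the same value at $x=1$ at time $T_{k-1}(S)+1=T_k(S)$.

\smallskip
\emph{For $2\le k\le N$, $(A_{k-2})$ and $(B_{k-2})$ imply $(B_k)$.}
Let $S\in\cS_k$ and $S':=S\cup\{k\}\in\cS_{k-2}$. The least element of $S'$ is $k$, so $\chi(S'\cup\{k-2\})=-\chi(S')$. By \eqref{bc} and \eqref{theta},
\[
U_2\big(T_{k-2}(S'),0\big)
=\eps\Big(\frac{c-1}2\,\theta^{k-2},\ \frac{\chi(S')-\chi(S'\cup\{k-2\})}2\Big)
=\eps\big(\theta^k,\chi(S')\big).
\]
In particular $u_2=\eps\theta^k$ at this point. By Lemma~\ref{lem}, $U_2$ takes the same value at $x=1$ at time $T_{k-2}(S')+2+\delta_k=T_k(S)$.

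\medskip
\noindent\textbf{Step 4: conclusion.}
Suppose that $0$ is exponentially stable with respect to the $C^m$-norm, and let $\eps_0,\nu,C$ be as in Definition~\ref{def}. Fix $J\ge2$ such that $M\theta^J\le\eps_0$. For every $N\ge2$, the datum $u^0$ of Step~2 vanishes near $0$ and $1$ and satisfies \eqref{size}. It therefore generates a global $C^m$ solution $u$ obeying \eqref{decay}. By $(A_N)$ with $S=\emptyset$, and since $\partial_x^mu_1=(-1)^m\partial_t^mu_1$,
\[
\eps=\big|\partial_x^mu_1(N+\tfrac12,1)\big|
\le\big\|u(N+\tfrac12,\cdot)\big\|_{C^m}\le CMe^{-\nu N}\eps .
\]
This is false for large $N$, and Theorem~\ref{thm} is proved. \hfill$\Box$

\begin{remark}
The nonlinearity is needed only for \eqref{distinct}. If $f\equiv0$, all the points $\xi(S)$ coincide, and the signs $\chi(S)$ cannot be prescribed there. The importance of such a separation property was pointed out in \cite{CN}.
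\end{remark}

\begin{remark}
The plateaus of $f$ are a convenience. With a little more work, which Theorem~\ref{thm} does not require, one can take any $f\in C^\infty(\R;[-1,1])$ with $f(y)=y$ near $0$, which is the nonlinearity used in \cite{CN}. Let $\eps>0$ be small and put $\delta_k:=\eps\theta^k$. The cubic $2X^3-X^2+X-1$ has no rational root, so it is irreducible and $\theta$ is not an algebraic integer. Thus $\theta$ is not a root of a nonzero polynomial with coefficients in $\{-1,0,1\}$, and \eqref{distinct} still holds.

In place of Lemma~\ref{lem} for $u_2$, restrict \eqref{char} to the line $x=0$ or to the line $t=0$. It becomes $z=y\circ\varphi$, where $z$ is the trace of $u_2$ on that line and $y=u_2(\cdot,1)$. At the points used in Step~3 one has $\varphi'=\alpha+O(|z'|)$, with $\alpha=1$ on the first line and $\alpha=-2-\delta_k$ on the second.

If $m\ge2$ and $z',\dots,z^{(m-1)}$ vanish at such a point, the chain rule shows that $y',\dots,y^{(m-1)}$ vanish at its image and that $y^{(m)}=\alpha^{-m}z^{(m)}$ there. Both components of $u^0$ have this vanishing property at the points in \eqref{jets}, and it is preserved by \eqref{bc} and by the transport of $u_1$. Hence $(A_k)$ and $(B_k)$ remain exact. If $m=1$, then $y'=\alpha^{-1}z'+O(|z'|^2)$. The first entries of $(A_k)$ and $(B_k)$ remain exact, and the second ones hold up to $O(\eps^2)$ for fixed $N$. In Step~4 one then lets $\eps\to0$ before $N\to+\infty$.
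\end{remark}

\end{document}
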